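\documentclass{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newproof{proof}{Proof}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Mom}{\mathcal{C}}
\newcommand{\Zer}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{frontmatter}

\title{Numerical Conditions in Nonsingular Truncated Moment Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 3$, a positive definite moment matrix $\M(n)$ in two variables need not have a representing measure, and further numerical conditions on the moments are required. We identify these conditions in every degree. The Zariski closure of the boundary of the set of soluble moment sequences consists of the hypersurface $\det\M(n)=0$ and the duals of the Severi varieties of $k$-nodal plane curves of degree $2n$. Here $k$ takes every value from $\lceil n(2n+3)/3\rceil$ (from $10$ if $n=3$) up to the largest finite number of real zeros of a nonnegative ternary form of degree $2n$. As a consequence, every extreme nonnegative ternary form is a square or a limit of extreme forms whose only singularities are real nodes.

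We also decide, for every number $d$ of variables, when the nonsingular problem can be solved by one finite system of real-analytic inequalities. Outside Hilbert's cases this is possible exactly for the sextic problem in two variables and the quartic problem in three. Every other problem must be split into cases, and the number of cases grows exponentially with $dn$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{intro}

Let $\beta\equiv\beta^{(2n)}=(\beta_\alpha)_{\alpha\in\mathbb Z_+^d,\,|\alpha|\le 2n}$ be a family of real numbers. The \textit{truncated moment problem} (TMP) asks for a positive Borel measure $\mu$ on $\R^d$ with
$$
\beta_\alpha=\int x^\alpha\,d\mu\qquad(|\alpha|\le 2n).
$$
Such a $\mu$ is a \textit{representing measure}, and $\beta$ is \textit{soluble} if one exists. The \textit{moment matrix} of $\beta$ is $\M(n)=(\beta_{\alpha+\alpha'})_{|\alpha|,|\alpha'|\le n}$. Solutions are known in the following situations, among others:

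\noindent(i) flat data, that is, $\operatorname{rank}\M(n)=\operatorname{rank}\M(n-1)$ \cite{CF1};

\noindent(ii) quartic data in the plane \cite{CF2}, \cite{FN}, \cite{CY2};

\noindent(iii) extremal data \cite{CFM} and, more generally, data with a finite algebraic variety \cite{Fia1};

\noindent(iv) non-extremal sextic data of rank $7$ or $8$ in the plane \cite{CY1};

\noindent(v) data on cubic curves; see \cite{Fia2}, \cite{BBS}, \cite{KZ}.

Beyond degree four, all these results need column relations in $\M(n)$. Curto and Yoo \cite{CY1} observe that from degree six on, solubility depends on numerical conditions which are hard to read off from the structure of $\M(n)$, and they regard this as the likely main obstacle to a general solution. Two questions arise. What are these conditions? And can they be assembled into a list of inequalities in the moments, as in the solved cases? We answer the first question for $d=2$ and all $n$, and the second for all $d$ and $n$.

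\subsection{\textbf{Necessary Conditions}}

Let $\F$ be the space of real forms of degree $2n$ in $d+1$ variables, let $N:=\dim\F$, and let $\Pos\subseteq\F$ be the cone of nonnegative forms. By homogenization we identify $\beta$ with its Riesz functional $\Lambda\in\F^*$. For $y\in\R^{d+1}$, let $\delta_y\in\F^*$ be evaluation at $y$. The dual cone
$$
\Mom:=\{\Lambda\in\F^*:\Lambda(f)\ge0\text{ for all }f\in\Pos\}
$$
consists of the finite sums of functionals $\delta_y$. The soluble sequences form a convex set with closure $\Mom$. Thus every $\beta\in\inte\Mom$ is soluble, no $\beta\notin\Mom$ is soluble, and solubility is gained or lost along $\partial\Mom$.

The nonsingular problem is posed on the convex open set
$$
\Omega:=\{\beta:\M(n)>0\}\supseteq\inte\Mom .
$$
A sum $\sum\delta_{y_i}$ lies in $\Omega$ if and only if no nonzero form of degree $n$ vanishes at all the $y_i$. In \textit{Hilbert's cases} $d=1$, $n=1$ and $(d,n)=(2,2)$, every $f\in\Pos$ is a sum of squares \cite{Hil}. Then $\Omega=\inte\Mom$, and no numerical condition is needed \cite{FN}.

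\subsection{\textbf{Nodal Curves}}

We write $\Zer(f)$ for the set of real projective zeros of $f$, and we represent projective points by vectors. A form is \textit{singular} at a point if its gradient vanishes there. A nonnegative form is singular at each of its real zeros. Such a zero is \textit{nondegenerate} if the Hessian in an affine chart is positive definite. We call $f\in\Pos$ \textit{rigid} if every form in $\F$ which is singular on $\Zer(f)$ is a multiple of $f$.

Now let $d=2$ and $n\ge3$, so that $N-1=n(2n+3)$. We call $f\in\Pos$ \textit{acnodal} if all singular points of the complex curve $f=0$ are real nodes. Let $\E_k$ be the set of rigid acnodal forms with $k$ real zeros.

The \textit{Severi variety} $V_k$ is the set of irreducible complex forms of degree $2n$ whose curves have $k$ nodes and no other singularity. Its dual variety $H_k\subseteq\mathbb C^N$ is the Zariski closure of
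$$
\Big\{\sum_{i=1}^k\lambda_i\delta_{z_i}:\ \lambda_i\in\mathbb C,\ \ z_1,\dots,z_k\text{ are the nodes of a member of }V_k\Big\}.
$$
Put $k_3:=10$ and $k_n:=\lceil n(2n+3)/3\rceil$ for $n\ge4$. Following \cite{CLR1}, let $b_n$ be the largest finite cardinality of $\Zer(f)$ for $f\in\Pos$. By \cite{BDIM},
\begin{equation}\label{bn}
b_3=10,\qquad b_4=19,\qquad n^2+1\le b_n\le\tfrac32n(n-1)+1,
\end{equation}
and $b_n\ge(\frac43-o(1))n^2$. We will not need the exact value of $b_n$ for $n\geq5$.

\subsection{\textbf{Solutions by Inequalities}}

\begin{definition}\label{cases}\rm
A \textit{solution with $c$ cases} is a finite family of real-analytic functions $\Phi_{il}\not\equiv0$ on $\Omega$, with $1\le i\le c$, such that for every $\beta\in\Omega$ at which none of them vanishes,
$$
\beta\text{ is soluble}\iff\text{there is an $i$ with $\Phi_{il}(\beta)>0$ for all $l$.}
$$
We denote the least possible $c$ by $c(d,n)$.
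\end{definition}

The number $c(d,n)$ is finite because $\Mom$ is semialgebraic. The definition is permissive. It ignores degenerate data and does not limit the number of inequalities in a case. The $\Phi_{il}$ may involve determinants, $\M(n)^{-1}$, $\M(n)^{1/2}$ or transcendental functions. Positive semidefiniteness of any number of matrices with such entries counts as a single case, since it can be expressed through the coefficients of their characteristic polynomials.

\subsection{\textbf{Statement of the Main Results}}

\begin{theorem}\label{main1}
Let $d=2$ and $n\ge3$.
\begin{enumerate}[(i)]
\item For $k_n\le k\le b_n$, the variety $H_k$ is the zero set of an irreducible polynomial $\Delta_k$ in the moments. The irreducible components of the Zariski closure of $\partial\Mom$ are exactly the pairwise distinct hypersurfaces
$$
\det\M(n)=0\qquad\text{and}\qquad\Delta_k=0\quad(k_n\le k\le b_n).
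$$
\item $\E_k\ne\emptyset$ if and only if $k_n\le k\le b_n$. The functionals $\sum_{z\in\Zer(f)}\lambda_z\delta_z$, with $f\in\bigcup_k\E_k$ and all $\lambda_z>0$, form a dense open subset of $\partial\Mom\cap\Omega$.
\end{enumerate}
\end{theorem}

Thus every description of the soluble sequences by polynomial equations and inequalities must contain a nonzero multiple of each $\Delta_k$. Conversely, the $\Delta_k$ lead to a finite test for membership in $\Mom$ (Algorithm \ref{alg}). Their number lies between $(\frac23-o(1))n^2$ and $\frac56n^2$; see Table \ref{table1}. For $n\ge5$ we have $k_n>\operatorname{rank}\M(n)$, so the sequences in (ii) need more atoms than a flat extension of $\M(n)$ would supply.

\begin{table}[htbp]
\centering
\caption{Numerical conditions in the planar moment problem, with $b_n$ as in \cite{BDIM}}\label{table1}
\smallskip
\begin{tabular}{|c|c|c|c|c|}
\hline
degree $2n$ & size of $\M(n)$ & $k_n$ & $b_n$ & number of $\Delta_k$\\
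\hline\hline
6 & 10 & 10 & 10 & 1\\ \hline
8 & 15 & 15 & 19 & 5\\ \hline
10 & 21 & 22 & 30 or 31 & 9 or 10\\ \hline
12 & 28 & 30 & 45 or 46 & 16 or 17\\ \hline
\end{tabular}
\end{table}

\begin{corollary}\label{extreme}
Let $d=2$ and $n\ge3$. Every form spanning an extreme ray of $\Pos$ is a square or a limit of forms in $\bigcup_k\E_k$. The Zariski closure of the extreme forms which are not squares is the closure of the Severi variety $V_{k_n}$.
\end{corollary}

For $n=3$, Corollary \ref{extreme} is a theorem of Blekherman, Hauenstein, Ottem, Ranestad and Sturmfels \cite{BHORS}, which settled part of a conjecture of Reznick \cite{Rez}. Theorem \ref{main1} for $n=3$ is essentially its dual form. Their proof uses the fact that ten zeros exhaust the genus of a sextic, and this has no analogue in higher degree. The general link between boundaries of convex hulls and dual varieties is due to Ranestad and Sturmfels \cite{RS}; see also \cite{Sinn}, \cite{Abu}, \cite{PSW}. It provides candidates for the components. Our task is to exclude nonreduced and non-nodal curves, and to show which Severi varieties occur over $\R$.

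The next theorem shows that the sextic problem is the last planar problem which a list of inequalities can solve.

\begin{theorem}\label{main2}
\begin{enumerate}[(i)]
\item Let $(d,n)=(2,3)$ or $(3,2)$. There is a real-analytic function $\Phi$ on $\Omega$ such that $\beta$ is soluble if $\Phi(\beta)>0$ and insoluble if $\Phi(\beta)<0$. If $\Phi(\beta)=0$, then $\beta$ has a unique representing measure on projective space, and this measure has ten atoms. However, no solution with one case consists of polynomials.
\item For all $d\ge1$ and $n\ge2$ we have $c(d,n)\ge(3/2)^{m(d,n)}$, where
$$
m(d,2)=\Big\lfloor\frac{d+1}5\Big\rfloor,\qquad m(d,3)=\Big\lfloor\frac{d+1}4\Big\rfloor,
$$
$$
m(d,n)=\Big\lfloor\frac{d+1}3\Big\rfloor\Big\lceil\frac{n-3}{35}\Big\rceil\qquad(n\ge4).
$$
\end{enumerate}
Consequently, $c(d,n)=1$ if and only if $(d,n)$ is one of Hilbert's cases, $(2,3)$ or $(3,2)$.
\end{theorem}

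We prove that $\Phi$ exists but give no formula for it. Likewise, the $\Delta_k$ are specified by their zero sets and are not expanded. Scheiderer \cite{Sch} proved that outside Hilbert's cases $\Mom$ is not a projection of a spectrahedron. His theorem concerns linear matrix inequalities with auxiliary unknowns, whereas Theorem \ref{main2} concerns nonlinear conditions on the given data. The sign count behind part (ii) is modeled on Br\"ocker's fan criterion for basic semialgebraic sets \cite{ABR}.

\section{Preliminary Geometric Results}\label{prel}

We use freely that semialgebraic choices can be made, and that semialgebraic sets and maps are smooth outside subsets of smaller dimension \cite{BCR}.

\subsection{\textbf{Plane Curves}}

In this subsection $d=2$ and $n\ge3$. For a reduced form $f$, let $\sigma(f)$ be the sum of the delta invariants of the complex singular points of $f=0$. Each singular point contributes at least $1$, with equality only for nodes and ordinary cusps.

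\begin{theorem}\label{curves}
\begin{enumerate}[(i)]
\item The evaluations at the singular points of a reduced curve of degree $2n$ are linearly independent on forms of degree $2n$.
\item \cite{Zar}, \cite{Har} The reduced complex forms of degree $2n$ with $\sigma(f)=\sigma$ form a constructible set of dimension at most $N-\sigma$.
\item \cite{Har} For $0\le k\le(2n-1)(n-1)$, the variety $V_k$ is irreducible of dimension $N-k$.
\item \cite{Tre} If $n(2n+3)/3\le k\le(2n-1)(n-1)$ and $(2n,k)\ne(6,9)$, then the map sending a curve in $V_k$ to its set of nodes is birational onto its image.
\end{enumerate}
\end{theorem}

Part (i) is the classical independence of the adjoint conditions. Indeed, if $\mathcal A$ is the adjoint ideal sheaf and $\nu:\widetilde X\to\mathbb P^2$ is the normalization of the curve, the exact sequence
$$
0\to\mathcal O_{\mathbb P^2}\to\mathcal A(2n)\to(\nu_*\omega_{\widetilde X})(3)\to0
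$$
gives $H^1(\mathcal A(2n))=0$. Part (ii) is usually stated as the bound $3e+g-1$ for families of irreducible curves of degree $e$ and geometric genus $g$. The reducible case follows by adding over the components.

In the range of (iv), a general $f\in V_k$ is, up to scalars, the only form singular at its nodes. For if $p$ were another one, the curves $f+\varepsilon p$ with small $\varepsilon$ would be members of $V_k$ with the same nodes.

\begin{lemma}\label{acnodal}
\begin{enumerate}[(i)]
\item A reduced $f\in\Pos$ with at least $\sigma(f)$ real zeros is acnodal and has exactly $\sigma(f)$ real zeros.
\item An acnodal form is irreducible over $\mathbb C$, or else it equals $p\bar p$ and has exactly $n^2$ real zeros.
\item If $f\in\E_k$, then $\Zer(f)$ lies on no curve of degree $n$, $f\in V_k$, and $k_n\le k\le b_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The real zeros must be all the singular points, and each is a node or an ordinary cusp. A real form changes sign near a real cusp, so all are nodes.

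(ii) Two complementary real factors would meet at a real node. Each would be smooth there, so $f$ would have a real curve of zeros. Hence a reducible acnodal $f$ has the form $p\bar p$. The curves $p=0$ and $\bar p=0$ meet exactly at the real zeros of $f$, and they do so transversally. Now apply B\'ezout's Theorem.

(iii) If $q\ne0$ has degree $n$ and vanishes on $\Zer(f)$, rigidity makes $f$ a multiple of $q^2$, which is absurd. Hence $k\ge\binom{n+2}2$, and $f$ is irreducible by (ii). Being singular at a point imposes at most three linear conditions, so $3k\ge N-1$. These two inequalities give $k\ge k_n$, while $k\le b_n$ by definition. \qed
\end{proof}

\subsection{\textbf{Forms with Nondegenerate Zeros}}

Let $d$ be arbitrary, and let $f\in\Pos$ have finitely many zeros $z_1,\dots,z_k$, all nondegenerate. Fix an affine chart at each $z_i$. A form $p$ near $f$ has a unique critical point $z_i(p)$ near $z_i$, which depends analytically on $p$. The critical value $m_i(p):=p(z_i(p))$ has differential $\delta_{z_i}$ at $f$. Moreover, $p\in\Pos$ if and only if all $m_i(p)\ge0$, and then $\Zer(p)=\{z_i(p):m_i(p)=0\}$.

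\begin{lemma}\label{local}
Assume also that $\delta_{z_1},\dots,\delta_{z_k}$ are linearly independent.
\begin{enumerate}[(i)]
\item For $l\le k$, the forms $p\in\Pos$ near $f$ with $\Zer(p)=\{z_1(p),\dots,z_l(p)\}$ constitute a manifold of dimension $N-l$ whose closure contains $f$.
\item Let $f$ be rigid and let $\Lambda=\sum\lambda_i\delta_{z_i}$ with all $\lambda_i>0$. Near $\Lambda$, the set $\partial\Mom$ is a real-analytic hypersurface. It consists of functionals $\sum\lambda_i'\delta_{z_i(p)}$, with $(p,\lambda')$ near $(f,\lambda)$ and all $m_i(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $m_i$ are part of a coordinate system at $f$, which proves (i).

For (ii), let $T$ be the manifold of forms $p$ near $f$ which satisfy $m_i(p)=0$ for all $i$ and have the same integral over the unit sphere as $f$. The map $\Psi(p,\lambda')=\sum\lambda_i'\delta_{z_i(p)}$ sends the $(N-1)$-manifold $T\times\R_{>0}^k$ into $\partial\Mom$.

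Let $(g,\dot\lambda)$ be in the kernel of $d\Psi$ at $(f,\lambda)$. Then $g(z_i)=0$, and $z_i(p)$ moves with velocity $-A_i^{-1}\nabla g(z_i)$, where $A_i>0$ is the Hessian of $f$ at $z_i$. Applying the functional $d\Psi(g,\dot\lambda)$ to $g$ itself gives
$$
0=-\sum_i\lambda_i\,\nabla g(z_i)^TA_i^{-1}\nabla g(z_i).
$$
So $g$ is singular on $\Zer(f)$, and it is therefore a multiple of $f$. Its integral is zero, so $g=0$, and then $\dot\lambda=0$. Thus $\Psi$ is an analytic immersion near $(f,\lambda)$. As $\partial\Mom$ is a topological $(N-1)$-manifold, invariance of domain completes the proof. \qed
\end{proof}

\section{Nonsingular $\M(n)$ in Two Variables}\label{plane}

Throughout this section, $d=2$ and $n\ge3$. Let $G$ be the set of functionals described in Theorem \ref{main1}(ii). By Theorem \ref{curves}(i) and Lemmas \ref{acnodal} and \ref{local}, $G$ is an open subset of $\partial\Mom\cap\Omega$.

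\begin{proposition}\label{dense}
$G$ is dense in $\partial\Mom\cap\Omega$.
\end{proposition}

\begin{proof}
Let $S$ be a nonempty open semialgebraic subset of $\partial\Mom\cap\Omega$. For $f\in\Pos$, let $I(f)\subseteq\F$ be the space of forms vanishing on $\Zer(f)$.

\medskip
\noindent\textit{Step 1. The supporting forms.} Shrinking $S$, we may assume that it is a smooth hypersurface. Each $\Lambda\in S$ then annihilates exactly one $f_\Lambda\in\Pos$ with integral $1$ over the sphere. Shrinking again, we may assume that $\Lambda\mapsto f_\Lambda$ is a submersion onto a smooth semialgebraic manifold. Let $T$ be the set of positive multiples of the forms $f_\Lambda$. The fibers of the submersion have dimension $N-\dim T$.

For $f\in T$, the face $\Mom_f:=\{\Lambda\in\Mom:\Lambda(f)=0\}$ is generated by the $\delta_z$ with $z\in\Zer(f)$. Its dimension is therefore $N-\dim I(f)$. The corresponding fiber is $S\cap\Mom_f$, which is nonempty and open in $\Mom_f$. Hence $\dim T=\dim I(f)$. On the other hand, the derivative at $f$ of a curve of nonnegative forms vanishes on $\Zer(f)$. It follows that
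\begin{equation}\label{tangent}
\text{the tangent space of $T$ at any $f\in T$ is $I(f)$.}
\end{equation}
Since $\Mom_f$ meets $\Omega$, the set $\Zer(f)$ lies on no curve of degree $n$.

\medskip
\noindent\textit{Step 2. $T$ contains reduced forms.} Suppose not. On an open subset of $T$ we can then write $f=p^2q$, where $p$ and $q$ are real forms of fixed degrees depending smoothly on $f$, $p$ is nonconstant, and $q\ge0$ is reduced. By the last sentence of Step 1, $q$ is nonconstant. The tangent vectors of $T$ have the form $p(2\dot pq+p\dot q)$.

Let $w$ be a monomial of degree $\deg p+1$. Since $q\ge0$, each form $pw\,\partial_iq$ belongs to $I(f)$. So (\ref{tangent}) shows that $w\,\partial_iq$ lies in the ideal $(p,q)$.

Choose a common complex zero of $p$ and $q$, say in the chart $x_0=1$, and take $w$ to be a power of $x_0$. Let $\xi(t)$ be a nonconstant holomorphic arc in $\{p=0,\ x_0=1\}$ starting at this zero. Each $\partial_iq(\xi(t))$ is a holomorphic multiple of $\varphi(t):=q(\xi(t))$. Hence $\varphi'=\psi\varphi$ for some holomorphic $\psi$, and $\varphi(0)=0$ forces $\varphi\equiv0$. But then $\nabla q$ vanishes along $\xi$, which is impossible for a reduced form.

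\medskip
\noindent\textit{Step 3. Counting singularities.} Being reduced is an open condition. So there is a nonempty open subset of $T$, consisting of reduced forms, on which $\sigma$ is constant. Let $f$ belong to it, and let $k:=\operatorname{card}\Zer(f)$. By (\ref{tangent}) and Theorem \ref{curves}(ii),
$$
N-k\le\dim I(f)=\dim T\le N-\sigma(f).
$$
By Lemma \ref{acnodal}(i), $f$ is acnodal.

Choose $\Lambda\in S$ in the relative interior of $\Mom_f$, so that $\Lambda=\sum_{z\in\Zer(f)}\lambda_z\delta_z$ with all $\lambda_z>0$. If $g$ is singular on $\Zer(f)$, then for small $\varepsilon$ the form $f+\varepsilon g$ is nonnegative and is annihilated by $\Lambda$. The uniqueness of $f_\Lambda$ gives $g\in\R f$. Thus $f\in\E_k$ and $\Lambda\in S\cap G$. \qed
\end{proof}

\begin{proposition}\label{exist}
For $0\le k\le b_n$, the irreducible acnodal forms with $k$ real zeros are Zariski dense in $V_k$. If also $k\ge k_n$, then $\E_k$ is Zariski dense in $V_k$.
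\end{proposition}

\begin{proof}
Let $f\in\Pos$ have exactly $b:=b_n$ real zeros $z_1,\dots,z_b$. Each real irreducible factor of $f$ has finitely many real zeros, so it does not change sign. After deleting repeated factors and restoring the degree with general positive definite quadratic factors, we may assume that $f$ is reduced.

The zeros of $f$ may be degenerate, so we first deform $f$. By Theorem \ref{curves}(i) there are $e_1,\dots,e_b\in\F$ with $e_i(z_i)=1$ and $e_j(z_i)=0$ for $j\ne i$. Choose disjoint closed discs $D_i$ about $z_i$, in affine charts, on which $e_i>\frac12+\sum_{j\ne i}|e_j|$. Let $\varepsilon>0$ be small. For $g$ in a sufficiently small ball in $I(f)$ and $t\in[-\varepsilon,\varepsilon]^b$, the form
$$
p=f+g+\sum_jt_je_j
$$
is reduced, and it is positive outside the discs. Moreover, $\min_{D_i}p$ is positive when $t_i=\varepsilon$ and negative when $t_i=-\varepsilon$. By the Poincar\'e--Miranda Theorem, for each such $g$ there is a $t$ which makes all $b$ minima zero.

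Hence the reduced nonnegative forms with at least $b$ real zeros form a semialgebraic set of dimension at least $\dim I(f)=N-b$. By Theorem \ref{curves}(ii), one of them has $\sigma\le b$. It is acnodal with $b$ zeros by Lemma \ref{acnodal}(i). It is irreducible by Lemma \ref{acnodal}(ii), since $b>n^2$.

Nonnegative forms near this one are again irreducible and acnodal. So Lemma \ref{local}(i) gives a real manifold of dimension $N-k$ of such forms inside $V_k$. By Theorem \ref{curves}(iii) it is Zariski dense in $V_k$. For $k\ge k_n$ its general member is rigid, by Theorem \ref{curves}(iv). \qed
\end{proof}

\noindent\textsc{Proof of Theorem \ref{main1}.}
Part (ii) follows from Lemma \ref{acnodal}(iii) and Propositions \ref{dense} and \ref{exist}. It implies that $\partial\Mom$ is contained in the union of $\{\det\M(n)=0\}$ and the $H_k$ with $k_n\le k\le b_n$.

Fix such a $k$. The spans of the evaluations at the nodes form a vector bundle of rank $k$ over $V_k/\mathbb C^*$. Its total space is irreducible of dimension $N-1$, so $H_k$ is irreducible of dimension at most $N-1$. Since $\E_k\ne\emptyset$, Lemma \ref{local}(ii) shows that $H_k$ contains a nonempty open subset of $\partial\Mom\cap\Omega$. Hence $H_k$ is a hypersurface defined over $\R$. It is a component of the Zariski closure of $\partial\Mom$, and it is not contained in $\{\det\M(n)=0\}$.

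On this open subset, $\nabla\Delta_k$ is a multiple of the supporting form, which lies in $V_k$. So $\nabla\Delta_k\in V_k$ at a general point of $H_k$. The sets $V_k$ are disjoint, and therefore the $H_k$ are distinct.

It remains to treat $\det\M(n)$. This polynomial is invariant under $SL_3(\mathbb C)$. So are its factors, because the group is connected and has no nontrivial characters. Fix $y\neq0$. The moment matrix of $\delta_y$ has rank one, so $\det\M(n)$ has degree at most one in the direction $\delta_y$. In any factorization into two factors, one factor is thus constant in this direction. By invariance it is constant in all the directions $\delta_y$, and these span. Hence $\det\M(n)$ is irreducible.

Finally, put $r:=\binom{n+2}2$, and let $p$ range over the open set of real forms of degree $n$ which define nonsingular curves with real points. The real points are Zariski dense in such a curve. So the face $\Mom_{p^2}$ has dimension $N-r$, and $\ker\M(n)=\R p$ on its relative interior. These faces fill a subset of $\partial\Mom\cap\{\det\M(n)=0\}$ of dimension $(r-1)+(N-r)=N-1$. Thus $\det\M(n)=0$ is a component as well. \qed

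\medskip
\noindent\textsc{Proof of Corollary \ref{extreme}.}
Let $E$ consist of the nonzero squares and the members of $\bigcup_k\E_k$. We claim that the dual cone $E^*$ equals $\Mom$. If it were larger, its interior would contain a nonempty open subset of $\partial\Mom$, and no functional in that subset would annihilate a member of $E$. But each functional in $\partial\Mom\setminus\Omega$ annihilates a nonzero square, and $G$ is dense in $\partial\Mom\cap\Omega$. This proves the claim.

So $E$ generates $\Pos$ as a closed convex cone. By Milman's converse to the Krein--Milman Theorem, every extreme form lies in the closure of $E$. The squares form a closed set, and the first assertion follows. The members of $\E_{k_n}$ are extreme because they are rigid, and they are Zariski dense in $V_{k_n}$. By Lemma \ref{local}(i), every $\E_k$ lies in the closure of $V_{k_n}$. This proves the second assertion. \qed

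\begin{algorithm}\label{alg}\rm
This algorithm decides whether an arbitrary planar sequence $\beta^{(2n)}$ belongs to $\Mom$.

\smallskip
\noindent\textit{Step 1.} If $\M(n)$ is not positive semidefinite, reject $\beta$.

\noindent\textit{Step 2.} Choose a generic $\gamma\in\inte\Mom$. For $k_n\le k\le b_n$, find the finitely many positive roots $t$ of $\Delta_k(\beta+t\gamma)$.

\noindent\textit{Step 3.} At each root, regard $\nabla\Delta_k(\beta+t\gamma)$ as a form in $\F$. Reject $\beta$ if one of these forms is nonzero and does not change sign. Otherwise $\beta\in\Mom$.

\smallskip
To justify this, suppose first that Step 3 finds a form, which up to sign is some $f\in\Pos\setminus\{0\}$. Euler's identity gives $(\beta+t\gamma)(f)=0$. Hence $\beta(f)<0$ and $\beta\notin\Mom$.

Conversely, let $\beta\notin\Mom$ pass Step 1. Then $\beta+t\gamma\in\partial\Mom\cap\Omega$ for some $t>0$. The set $(\partial\Mom\cap\Omega)\setminus G$ and the singular loci of the $H_k$ have dimension at most $N-2$, so a generic open ray from $\beta$ avoids them. Hence, for some $k$, the number $t$ is a root in Step 2 and $\nabla\Delta_k(\beta+t\gamma)$ is a nonzero multiple of the supporting form. \qed
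\end{algorithm}

\section{$\M(3)$ with $d=2$ and $\M(2)$ with $d=3$}\label{ten}

In this section $(d,n)$ is $(2,3)$ or $(3,2)$, so that $\M(n)$ has size $10$. We use two known facts. First, a form in $\Pos$ with more than ten real zeros is a sum of squares (\cite{CLR1}, \cite[Proposition 7]{BHORS}). Second, the real locus of a nonsingular quartic surface has at most ten connected components \cite{Kha}.

\begin{lemma}\label{tenzeros}
Let $0\ne f\in\Pos$, and suppose that $\Zer(f)$ lies on no hypersurface of degree $n$. Then $f$ has exactly ten real zeros, all are nondegenerate, their evaluations are linearly independent, and $f$ is rigid.
\end{lemma}

\begin{proof}
The form $f$ has at least ten zeros and is not a sum of squares. So it has exactly ten, say $z_1,\dots,z_{10}$. There are forms $q_i$ of degree $n$ with $q_i(z_i)=1$ and $q_i(z_j)=0$ for $j\ne i$. Their squares show that the evaluations are independent.

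In the sextic case, $f$ is irreducible over $\mathbb C$, since a reducible nonnegative sextic is a sum of squares (cf. \cite[Lemma 7.1]{Rez}). Hence $\sigma(f)\le10$, and the zeros are nondegenerate by Lemma \ref{acnodal}(i).

In the quartic case, use coordinates $(u,v,w,t)$ with $z_1=(0,0,0,1)$. Write $f=at^2+2bt+c$, where $a,b,c$ are forms in $u,v,w$ of degrees $2,3,4$, and $ac\ge b^2$. We must show that $a$ has rank $3$. If its rank is at most one, then $a=\ell^2$ and $b=\ell b'$, where we take $b'=0$ if $\ell=0$. Then
$$
f=(\ell t+b')^2+(c-b'^2),
$$
and the last term is a nonnegative ternary quartic. By Hilbert's theorem $f$ is a sum of squares, a contradiction.

If the rank is two, we may take $a=v^2+w^2$. Consider
$$
f_\varepsilon:=f-\varepsilon\big(u^2q_1+q_2^2+\dots+q_{10}^2\big).
$$
Fix small disjoint balls about the $z_i$, and cut the first one in half by the plane $u=0$. For small $\varepsilon>0$, the form $f_\varepsilon$ is nonnegative on the boundaries of the eleven resulting open cells. On the cutting disc this holds because $f$ is bounded below by a positive multiple of $v^2+w^2$, while $q_i^2=O(v^2+w^2)$ for $i\ge2$.

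Also, $f_\varepsilon$ is negative somewhere in each cell. Indeed, $f_\varepsilon(z_i)=-\varepsilon$ for $i\ge2$, and $f_\varepsilon(u,0,0,1)\le-\varepsilon u^2+O(|u|^3)$. Adding a small general positive definite quartic produces a nonsingular surface with a real component in each of the eleven cells. This is a contradiction, so all zeros are nondegenerate.

Finally, let $W$ be the space of forms singular at $z_1,\dots,z_{10}$. By what we have proved, every nonzero member of $W\cap\Pos$ has just these ten zeros, all nondegenerate. Hence $\Pos$ meets $W\setminus\{0\}$ in a subset which is both open and closed. It contains $f$ but not $-f$, so $W\setminus\{0\}$ is disconnected and $\dim W=1$. \qed
\end{proof}

The next two examples give ten points, depending polynomially on a parameter $u>0$, which are zeros of a nonzero nonnegative form for some values of $u$ but not for others.

\begin{example}\label{ex23}\rm
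Let $(d,n)=(2,3)$, and take the points
$$
(1,0,0),\quad(0,1,0),\quad(1,0,\pm u),\quad(0,1,\pm u),\quad(1,\pm1,\pm1),
$$
as in \cite{Rez}. If a nonzero nonnegative sextic vanishes at them, then averaging gives one which is a cubic in $(a,b,c):=(x_1^2,x_2^2,x_3^2)$, symmetric in $a$ and $b$. Its restriction to $b=0$ is a multiple of $c(c-u^2a)^2$. The singularity at $(1,1,1)$ then determines the two remaining coefficients, so the form is a positive multiple of
$$
c^3-2u^2(a+b)c^2+u^4(a^2+b^2)c+(1-2u^2)ab(a+b)-(3-8u^2+2u^4)abc .
$$
For $2u^2>1$ this takes negative values on $c=0$. For $2u^2\le1$ it is nonnegative. To see this, note that for fixed $a+b$ and $c$ it is affine in $ab$. So it suffices to check $b=0$, which was done above, and $a=b$, where it equals $(c-a)^2(c+2(1-2u^2)a)$. \qed
\end{example}

\begin{example}\label{ex32}\rm
Let $(d,n)=(3,2)$, with coordinates $(y,t)\in\R^3\times\R$. Take the six points $(\pm\mathbf e_i,1)$ and the four points $(\epsilon_1,\epsilon_2,\epsilon_3,u)$ with $\epsilon_i=\pm1$ and $\epsilon_1\epsilon_2\epsilon_3=1$. Put $e:=\sum_{i<j}y_i^2y_j^2$. After averaging over permutations and even sign changes of $y$, a nonnegative quartic vanishing at the first six points is a combination of $(|y|^2-t^2)^2$, $e$ and $ty_1y_2y_3$. If it is nonzero and also vanishes at $(1,1,1,u)$, it is a positive multiple of
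$$
(|y|^2-t^2)^2+(u^2-3)\big((u^2+1)e-4u\,ty_1y_2y_3\big).
$$
For $u^2<3$ this is negative at $(1,1,0,\sqrt2)$. For $u^2\ge3$ it is nonnegative. Indeed, when $|y|^2=3$, Newton's inequalities give $3|y_1y_2y_3|\le e\le3$, so the form is at least
$$
(3-t^2)^2+\tfrac13e\,(u^2-3)(3u^2+3-4u|t|).
$$
This expression is affine in $e$ and nonnegative at $e=0$. At $e=3$ it equals $(|t|-u)^2\big((|t|+u)^2+2u^2-6\big)\ge0$. \qed
\end{example}

\noindent\textsc{Proof of Theorem \ref{main2}}(i).
Let $\Lambda\in\partial\Mom\cap\Omega$, and choose $0\ne f\in\Pos$ with $\Lambda(f)=0$. Every representing measure of $\Lambda$ on projective space is supported in $\Zer(f)$. Since $\M(n)>0$, Lemma \ref{tenzeros} applies. So the measure is unique, and it charges all ten zeros. By Lemma \ref{local}(ii), $\partial\Mom\cap\Omega$ is a closed real-analytic submanifold of $\Omega$ of codimension one.

Cover $\Omega$ by open sets carrying analytic functions $\varphi_a$ which are positive in $\inte\Mom$, negative outside $\Mom$, and vanish to first order on $\partial\Mom$. The quotients $\varphi_a/\varphi_b$ extend to positive analytic functions on the overlaps. By Cartan's Theorem B for real-analytic functions \cite{Car}, we can write $\log(\varphi_a/\varphi_b)=\psi_a-\psi_b$ with analytic $\psi_a$. The functions $\varphi_ae^{-\psi_a}$ then glue to the required $\Phi$.

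Suppose now that polynomials $\Phi_l$ form a solution with one case. Let $\Lambda_u$ be the sum of the evaluations at the ten points of Example \ref{ex23} or \ref{ex32}. There are open intervals $I_1$ and $I_2$ such that $\Lambda_u\in\inte\Mom$ for $u\in I_1$ and $\Lambda_u\in\partial\Mom$ for $u\in I_2$. In particular $\det\M(n)(\Lambda_u)\not\equiv0$, so $\Lambda_u\in\Omega$ for all but finitely many $u$. For $B\in\inte\Mom$ write
$$
\Phi_l(\Lambda_u+sB)=\varphi_l(u,B)s^{\alpha_l}+O(s^{\alpha_l+1}),
$$
where $\varphi_l$ is a nonzero polynomial.

If $u\in I_1$, then $\Lambda_u+sB$ is soluble for small $s$ of either sign. Taking $(u,B)$ generic, we see that every $\alpha_l$ is even. Now take a generic $(u,B)$ with $u\in I_2$. For small $s>0$ the sequence is soluble, so all $\varphi_l(u,B)>0$. But then all $\Phi_l$ are positive for small $s<0$ as well, although $\Lambda_u+sB\in\Omega\setminus\Mom$. This is a contradiction. \qed

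\section{Nonsingular $\M(n)$ in the Remaining Cases}\label{rest}

Outside Hilbert's cases and those of Section \ref{ten}, a nonsingular boundary sequence can have a redundant zero. This is a point $z$ which carries no mass, but at which every form singular at the atoms must vanish. Mass can always be added at $z$. It can also be subtracted, by moving the atoms, but only at a cost of second order. We will produce many such points which act independently of each other.

\begin{definition}\label{obs}\rm
An \textit{$m$-fold obstruction} for $(d,n)$ consists of a set $Y\subseteq\R^{d+1}$ on which no nonzero form of degree $n$ vanishes and, for $j=1,\dots,m$, a point $z_j$, a finite set $T_j\subseteq Y\times\R^{d+1}$, and forms $f_j,g_j,h_j\in\F$, such that:
\begin{enumerate}[(a)]
\item if $p\in\F$ and $\partial_vp(y)=0$ for all $(y,v)\in T_j$, then $p(z_j)=0$;
\item $f_j$ and $g_j$ vanish on $Y$, $g_j(z_j)>0$, and $f_j+\tau g_j+\tau^2h_j\in\Pos$ for all small $\tau\ge0$;
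\item if $i\ne j$ and $(y,v)\in T_i$, then $f_j$, $g_j$ and $h_j$ vanish on $\operatorname{span}\{y,v\}$.
\end{enumerate}
\end{definition}

\subsection{\textbf{Counting Cases}}

\begin{proposition}\label{count}
If $(d,n)$ admits an $m$-fold obstruction, then $c(d,n)\ge(3/2)^m$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1. A family of test sequences.} By (a), there are real numbers $a_{y,v}$ such that $p(z_j)=\sum_{T_j}a_{y,v}\partial_vp(y)$ for all $p\in\F$. Put $\Lambda_j:=\sum_{T_j}\delta_y$. Let $\Mom_j$ be the convex cone generated by the $\delta_w$ with $w\in\operatorname{span}\{y,v\}$ and $(y,v)\in T_j$. Then $\delta_{z_j}\in\operatorname{span}\Mom_j$, and
$$
\sum_{T_j}\delta_{y+sa_{y,v}v}=\Lambda_j+s\delta_{z_j}+s^2R_j(s),
$$
where $R_j$ is a polynomial with values in $\operatorname{span}\Mom_j$. Fix $D_j$ in the relative interior of $\Mom_j$. There is a $\rho^+>0$ such that $\rho D_j-R_j(s)\in\Mom_j$ for all $j$, all $\rho>\rho^+$ and all $|s|\le1$. Therefore, for $\rho>0$ and $|s|\le1$,
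\begin{equation}\label{inside}
\Lambda_j+s\delta_{z_j}+\rho s^2D_j\in\Mom\qquad\text{if }s>0\text{ or }\rho>\rho^+ .
\end{equation}

Let $\Lambda_0\in\Omega$ be a finite sum of evaluations at points of $Y$, and put $\Lambda:=\Lambda_0+\dots+\Lambda_m\in\Omega$. For $\rho\in\R_{>0}^m$, $B\in\inte\Mom$ and $s\in\R^m$, define
$$
\gamma(\rho,B;s):=\Lambda+\sum_{j=1}^m\big(s_j\delta_{z_j}+\rho_js_j^2D_j\big)+(s_1\cdots s_m)^4B .
$$
We consider only small $s$ with all $s_j\ne0$, so that $\gamma\in\Omega$. By (\ref{inside}), $\gamma\in\inte\Mom$ provided that for each $j$ we have $s_j>0$ or $\rho_j>\rho^+$.

Suppose instead that $s_j=-\theta<0$ for some $j$. Apply $\gamma$ to the nonnegative form $p=f_j+\tau\theta g_j+\tau^2\theta^2h_j$, where $\tau>0$. The form $f_j$ is nonnegative and vanishes on $Y$, so $f_j(z_j)=0$ by (a). By (c), $p$ is annihilated by $\delta_{z_i}$ and $D_i$ for $i\ne j$. Hence
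$$
\gamma(p)=\theta^2\big(\tau^2\Lambda(h_j)-\tau g_j(z_j)+\rho_jD_j(f_j)\big)+O(\theta^3).
$$
Choose first $\tau$ and then $\rho^->0$ so small that the bracket is negative, for every $j$, whenever $\rho_j<\rho^-$. Then $\gamma\notin\Mom$ for small $s$ if, for some $j$, we have $s_j<0$ and $\rho_j<\rho^-$.

\medskip
\noindent\textit{Step 2. Signs of analytic functions.} Let a solution with $c$ cases be given, and let $\Phi$ be one of its functions. We have a convergent expansion
$$
\Phi(\gamma(\rho,B;s))=\sum_\alpha\varphi_\alpha(\rho,B)\,s^\alpha
$$
with polynomial coefficients. They are not all zero. Otherwise, varying $B$ would show that $\Phi$ vanishes on an open subset of $\Omega$.

Fix $w\in\R_{>0}^m$ with rationally independent entries. Among the $\alpha$ with $\varphi_\alpha\not\equiv0$, let $\alpha(\Phi)$ be the unique one which minimizes $w\cdot\alpha$. For $\epsilon\in\{\pm1\}^m$, put $s_j=\epsilon_jt^{w_j}$. For generic $(\rho,B)$ and small $t>0$, the sign of $\Phi(\gamma)$ is then that of $\epsilon^{\alpha(\Phi)}\varphi_{\alpha(\Phi)}(\rho,B)$. Consequently, the set of $\epsilon$ for which $\gamma$ falls under the $i$-th case is either empty or a coset of the group
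$$
G_i:=\{\epsilon:\epsilon^{\alpha(\Phi_{il})}=1\text{ for all }l\}.
$$
This group does not depend on $(\rho,B)$.

\medskip
\noindent\textit{Step 3. The count.} For $J\subseteq\{1,\dots,m\}$, choose a generic $(\rho,B)$ with $\rho_j<\rho^-$ for $j\in J$ and $\rho_j>\rho^+$ for $j\notin J$. By Step 1, for small $t$ the sequence $\gamma$ is soluble exactly when $\epsilon$ lies in the subgroup
$$
K_J:=\{\epsilon:\epsilon_j=1\text{ for all }j\in J\}.
$$
So $K_J$ is a union of cosets of groups $G_i\subseteq K_J$, with at most one coset for each $i$. Thus
$$
2^{m-|J|}\le\sum_{i:\,G_i\subseteq K_J}|G_i| .
$$
Let $r_i$ be the number of coordinates which are identically $1$ on $G_i$. Then $G_i\subseteq K_J$ for exactly $2^{r_i}$ sets $J$, and $|G_i|\le2^{m-r_i}$. Summing over $J$ gives $3^m\le c\,2^m$. \qed
\end{proof}

\subsection{\textbf{Three Forms with a Redundant Zero}}

\begin{lemma}\label{seed}
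Let $f\in\Pos$ have a finite zero set $Y\cup\{z\}$, with $z\notin Y$. Assume that the zeros in $Y$ are nondegenerate and lie on no hypersurface of degree $n$. Assume also that every form in $\F$ which is singular on $Y$ vanishes at $z$, and that some $g\in\F$ vanishes on $Y$ and has $g(z)>0$. Then $Y$, $z$, $f$ and $g$ are part of a $1$-fold obstruction.
\end{lemma}

\begin{proof}
Let $T_1$ consist of the pairs $(y,v)$ with $y\in Y$ and $v$ a coordinate vector, and let $h=K|x|^{2n}$. We work on the unit sphere. For large $K$ we have $g^2\le4Kf$ near $Y$, so $f+\tau g+\tau^2h\ge0$ there. Near $z$ we have $g>0$, and elsewhere $f$ is bounded away from zero. This gives (b), and (a) holds by hypothesis. \qed
\end{proof}

We now verify these hypotheses for three pairs $(d,n)$.

\begin{example}\label{ex24}\rm
Let $(d,n)=(2,4)$. By (\ref{bn}) and Proposition \ref{exist}, there is an irreducible acnodal octic $f$ with $18$ real zeros. Let $z$ be one of them, and let $Y$ consist of the other $17$. Since $4\cdot17>8^2$, B\'ezout's Theorem shows that every octic singular on $Y$ is a multiple of $f$. In particular such an octic vanishes at $z$, and $Y$ lies on no quartic. Theorem \ref{curves}(i) supplies $g$. \qed
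\end{example}

\begin{example}\label{ex33}\rm
Let $(d,n)=(3,3)$. Put $a_i:=x_i^2$ for $1\le i\le4$, and take the sextic of Choi, Lam and Reznick \cite{CLR2},
$$
f=\sum_ia_i^3-\sum_{i\ne j}a_i^2a_j+3\sum_{i<j<l}a_ia_ja_l .
$$
We first locate its zeros. On the simplex $\sum a_i=1$ we have $2f=1+\sum(6a_i^3-5a_i^2)$. When only $a_i$ and $a_j$ vary, this is a constant plus $(10-18(a_i+a_j))a_ia_j$.

Suppose that some minimizer has two unequal positive coordinates, and choose one with smallest support. These two coordinates must add up to $5/9$. Merging them gives a minimizer with smaller support and with a coordinate equal to $5/9$. Its positive coordinates cannot all be equal, which is a contradiction. So every minimizer has $l$ equal positive coordinates for some $l$, and there $2f=(l-2)(l-3)/l^2$. Thus $f\ge0$, and its $28$ zeros are the points with coordinates in $\{0,\pm1\}$ of which two or three are nonzero.

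On each coordinate plane, $f$ is Robinson's sextic. Its ten zeros lie on no cubic. (In the plane $x_4=0$, the cubics through the eight zeros with $x_3\ne0$ are spanned by $x_1^3-x_1x_3^2$ and $x_2^3-x_2x_3^2$, and none contains both points $(1,\pm1,0)$.) By Lemma \ref{tenzeros}, these restrictions are rigid and have nondegenerate zeros. At a zero with $x_4=0$, the derivative $\partial f/\partial a_4$ equals $1$ or $6$. By symmetry, all $28$ zeros of $f$ are nondegenerate.

Let $z=(1,1,1,0)$, let $Y$ consist of the other $27$ zeros, and put
$$
q:=(x_1+x_2)(x_1+x_3)(x_2+x_3),\qquad g:=x_1x_2x_3\,q .
$$
Then $g$ vanishes on $Y$ and $g(z)>0$. A cubic vanishing on $Y$ is a multiple of $x_1x_2x_3$, and it is zero because $(-1,1,1,0)\in Y$.

Finally, let $p$ be a sextic singular on $Y$. On each of the planes $x_1=0$, $x_2=0$ and $x_3=0$ it is a multiple of $f$. The three multiples agree, since $f(0,0,0,1)\ne0$. Hence $p=\lambda f+x_1x_2x_3\,r$ for some cubic $r$. In the plane $x_4=0$, the cubic $r$ is singular at $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$, so there it is a multiple of $q$. It also vanishes at $(1,1,0)$, where $q$ does not. So $r$ vanishes on this plane, and $p(z)=0$. \qed
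\end{example}

\begin{example}\label{ex42}\rm
Let $(d,n)=(4,2)$. With indices taken modulo $5$, let
$$
Q(a)=\sum_ia_i^2-\sqrt3\sum_ia_ia_{i+1}+\sum_ia_ia_{i+2},\qquad f=Q(x_1^2,\dots,x_5^2).
$$
The form $Q$ is one of Hildebrand's extreme copositive forms \cite{Hild}. For $u_i:=\mathbf e_{i-1}+\sqrt3\,\mathbf e_i+\mathbf e_{i+1}$, one computes $\nabla Q(u_i)=\mathbf e_{i+2}+\mathbf e_{i+3}$ and $Q(u_i)=0$.

Every $a\ge0$ can be written as $r+\sum t_iu_i$, where $t_i\ge0$ and $r\ge0$ has no three consecutive positive entries. The support of $r$ lies in a rotation of $\{1,2,4\}$, so $Q(r)>0$ unless $r=0$. Also,
$$
Q(a)\ge Q(r)+\sum_{i<j}t_it_j\,\nabla Q(u_i)\cdot u_j ,
$$
and all coefficients in the sum are positive. So $f\ge0$, and $f$ has four zeros in each of the five coordinate planes $L_i$ spanned by $\mathbf e_{i-1},\mathbf e_i,\mathbf e_{i+1}$, and no others. These zeros are nondegenerate. Indeed, $Q$ is positive semidefinite of rank two in the three variables of $L_i$, and the other two entries of $\nabla Q(u_i)$ are positive.

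On $L_2$ use the coordinates $(x_1,w,x_3)$, where $w=3^{-1/4}x_2$. The zeros in this plane are $(\pm1,1,\pm1)$. Let $z=(1,1,1)$, and let $Y$ consist of the other $19$ zeros of $f$. The conics in $L_2$ through its three points of $Y$ are spanned by
$$
q_1=x_1^2-w^2,\qquad q_2=x_3^2-w^2,\qquad q_3=(x_1+w)(x_3+w).
$$
The quartic $g:=x_1x_3q_3$ vanishes on $Y$, and $g(z)>0$.

A ternary quartic singular at three noncollinear points is a quadratic form in the conics through them. So a quartic on $L_2$ which is singular on $Y\cap L_2$ can be written as
$$
F(q_1,q_2)+q_3(\lambda_1q_1+\lambda_2q_2+\lambda_3q_3).
$$
It is singular at $z$ only if all $\lambda_i$ vanish, and then it is even in each variable.

Now let $p$ be a quartic singular on $Y$. By this observation and cyclic symmetry, $p$ is even on $L_1$ and $L_3$. Hence it is even on the lines $x_3=0$ and $x_1=0$ of $L_2$. On the first of these lines, the odd part of $p$ is
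$$
x_1w\big(\lambda_1x_1^2+(2\lambda_3-\lambda_1-\lambda_2)w^2\big).
$$
So $\lambda_1=0$ and $2\lambda_3=\lambda_2$. The second line gives $\lambda_2=0$ in the same way. Therefore $p(z)=0$.

Lastly, a quadratic form vanishing on $Y$ is diagonal on each $L_i$ with $i\ne2$. Its only possible mixed term is $x_1x_3$, and this is excluded by the points $(-1,1,\pm1)$ of $L_2$. Its diagonal is then orthogonal to all the $u_i$. These vectors are linearly independent, since $\sqrt3+2\cos(2\pi j/5)\ne0$ for all $j$. So the form is zero. \qed
\end{example}

\subsection{\textbf{Independent Obstructions}}

We next place many copies of Example \ref{ex24} in one plane. Each copy is carried by its own arrangement of lines. Atoms at the crossings of different arrangements make the copies independent.

\begin{proposition}\label{lines}
For $n\ge4$, the pair $(2,n)$ admits an $m$-fold obstruction with $m=\lceil(n-3)/35\rceil$.
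\end{proposition}

\begin{proof}
Write $n=4+35(m-1)+e$ with $e\ge0$. Start from the obstruction given by Example \ref{ex24} and Lemma \ref{seed}. Choose $35$ distinct real lines, two through each of its $17$ points and one through $z$, and let $\pi$ be the product of their equations. Applying $m$ general real linear changes of variables, we obtain copies
$$
(Y_j,\ z_j,\ \tilde f_j,\ \tilde g_j,\ \tilde h_j,\ \pi_j),\qquad j=1,\dots,m,
$$
of these data. Let $\pi_0$ be a product of $e$ general real linear forms. For $j\geq1$ put
$$
\Pi_j:=\prod_{0\le i\le m,\ i\ne j}\pi_i ,
$$
which has degree $n-4$. By generality, $\Pi_j$ has no zero in $Y_j\cup\{z_j\}$. Also, the curves $\pi_j=0$ and $\Pi_j=0$ meet transversally in a finite set $W_j$ of points which are smooth on both. These points are real, being intersections of real lines. Define
$$
Y:=\Zer(\pi_0)\cup\bigcup_{j=1}^m(Y_j\cup W_j),\qquad(f_j,g_j,h_j):=\Pi_j^2\,(\tilde f_j,\tilde g_j,\tilde h_j).
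$$
For each $y\in Y_j\cup W_j$ and each line of $\pi_j=0$ through $y$, let $v$ run over a basis of the corresponding two-dimensional subspace of $\R^3$. These pairs $(y,v)$ make up $T_j$. Conditions (b) and (c) of Definition \ref{obs} hold because $\pi_i$ divides $\Pi_j$ for $i\ne j$.

To verify (a), let $\partial_vp(y)=0$ for all $(y,v)\in T_j$. At each point of $W_j$, the restriction of $p$ to $\pi_j=0$ vanishes to second order. So $p$ lies locally in the ideal $(\pi_j,\Pi_j^2)$ at every common zero of its generators. Max Noether's $AF+BG$ Theorem gives
$$
p=\Pi_j^2\,\tilde p+\pi_j\,r,\qquad\deg\tilde p=8 .
$$
Two lines of $\pi_j=0$ cross at each point of $Y_j$, so both $p$ and $\pi_j$ are singular there. Hence $\tilde p$ is singular on $Y_j$, and so $\tilde p(z_j)=0$. Since $\pi_j(z_j)=0$, we get $p(z_j)=0$.

Finally, let $q$ be a form of degree $n$ vanishing on $Y$. As it vanishes on $W_j$, Noether's Theorem gives $q=\Pi_j\tilde q+\pi_jr$ with $\deg\tilde q=4$. Then $\tilde q$ vanishes on $Y_j$, so $\tilde q=0$. Thus $q$ is divisible by $\pi_1,\dots,\pi_m$, and it is also divisible by $\pi_0$. The product of these coprime forms has degree $n+31$, so $q=0$. \qed
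\end{proof}

\begin{lemma}\label{join}
If $(d_1,n)$ admits an $m_1$-fold obstruction and $(d_2,n)$ admits an $m_2$-fold obstruction, then $(d_1+d_2+1,n)$ admits an $(m_1+m_2)$-fold obstruction.
\end{lemma}

\begin{proof}
Let $Y_1$ and $Y_2$ be the two underlying sets. In $\R^{d_1+1}\times\R^{d_2+1}$ take $Y:=\R Y_1\times\R Y_2$. No nonzero polynomial of degree at most $n$ vanishes on the cone $\R Y_1$ or on the cone $\R Y_2$. Hence none vanishes on their product. Extend all points and vectors by zeros, and regard each form as a form in its own group of variables. Conditions (a) and (b) are inherited. Condition (c) holds because a form in one group of variables vanishes on the coordinate subspace of the other group. \qed
\end{proof}

\noindent\textsc{Proof of Theorem \ref{main2}}(ii).
Split the $d+1$ homogeneous variables into as many groups as possible of size $5$ if $n=2$, of size $4$ if $n=3$, and of size $3$ if $n\ge4$. On each group use Example \ref{ex42}, Example \ref{ex33} or Proposition \ref{lines}, respectively. On each remaining variable use the $0$-fold obstruction $Y=\{1\}\subseteq\R$. Lemma \ref{join} gives an $m(d,n)$-fold obstruction, and Proposition \ref{count} gives the bound.

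If $(d,n)$ is not one of Hilbert's cases, $(2,3)$ or $(3,2)$, then $m(d,n)\ge1$, and so $c(d,n)\ge2$. In Hilbert's cases the constant function $1$ is a solution with one case, and for the other two pairs so is the function $\Phi$ of part (i). This proves the last assertion of the theorem. \qed

\end{document}
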